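\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\title{On the relationship between atomic squeezing and the Peres--Horodecki criterion for any number of atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The spin squeezing inequalities for $N$ two-level atoms are compared with the Peres--Horodecki criterion applied to all bipartitions. We prove that every state passing this criterion has $\av{\vec S^{2}}\geq 3N^{2}/[4(2N-1)]$, which for large $N$ is three quarters of the bound for fully separable states. Equality holds for every $N$ in an explicit state that is diagonal in the Dicke basis and separable across every bipartition. Related states are entangled although they are separable across every partition into $\lceil N/2\rceil$ groups. We also show that the known complete set of squeezing inequalities, with the singlet inequality removed, describes the first and second moments allowed by the Peres--Horodecki criterion up to an error independent of $N$.
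\end{abstract}
\section*{}

Entanglement in an atomic ensemble usually has to be inferred from the mean value and the fluctuations of the collective spin $\vec S$. The best known test is due to S{\o}rensen et al.\ \cite{sorensen}, according to which $N$ two-level atoms are entangled if
\begin{equation}
\xi^{2}=\frac{N(\Delta S_{z})^{2}}{\av{S_{x}}^{2}+\av{S_{y}}^{2}}
\end{equation}
is below unity for some orthogonal axes $x,y,z$. Banerjee \cite{banerjee} compared this test with the Peres--Horodecki criterion of positive partial transpose (PPT) \cite{peres} for two atoms in a cavity. He found diagonal states whose entanglement is seen by the partial transpose but not by $\xi^{2}$. For symmetric states, the connection between squeezing and pair entanglement was settled in Refs.~\cite{wang,korbicz}, and PPT was shown to decide the separability of mixtures of symmetric Dicke states \cite{yu}. For general states, T\'oth et al.\ \cite{toth07,toth09} proved that full separability implies, for all choices of axes,
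\begin{subequations}\label{ssi}
\begin{align}
\av{\vec S^{2}}&\leq N(N+2)/4, \label{ssia}\\
(\Delta S_{x})^{2}+(\Delta S_{y})^{2}+(\Delta S_{z})^{2}&\geq N/2, \label{ssib}\\
(N-1)(\Delta S_{z})^{2}&\geq \av{S_{x}^{2}+S_{y}^{2}}-N/2, \label{ssic}\\
(N-1)\left[(\Delta S_{x})^{2}+(\Delta S_{y})^{2}\right]&\geq \av{S_{z}^{2}}+N(N-2)/4. \label{ssid}
\end{align}
\end{subequations}
The first of these holds for every state, and the second is called the singlet inequality. They also proved that the set is complete, in the sense that all moments obeying it are reproduced by a fully separable state up to an error $1/4$ in the variances. In addition they found numerically, for up to nine spins, thermal states which violate Eq.~(\ref{ssi}) and yet are PPT for every bipartition. Similar examples for multilevel particles, and bounds on the amount of entanglement, appear in Refs.~\cite{sud,mathe}. The case of three atoms in a rotationally invariant state is solved exactly by the work of Eggeling and Werner \cite{eggeling}. As far as we know, it has remained open for general $N$ how strongly a PPT state can violate these inequalities, and which moments PPT states can have.

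Here we answer the first question for the singlet inequality exactly, and the second up to an error independent of $N$. We call a state \emph{fully PPT} if its partial transpose $\rho^{T_{A}}$ is positive for every subset $A$ of the atoms. A state that is separable across every bipartition is fully PPT. Let $\Pi_{J}$ be the projector onto total spin $J$, and define
\begin{equation}
\omega_{N}=\binom{2N}{N}^{-1}\sum_{J}\binom{N+1}{N/2-J}\Pi_{J}.
\label{omega}
\end{equation}
We prove the following three statements for every $N\geq2$.

\medskip\noindent
(A) \emph{Every fully PPT state obeys
\begin{equation}
\av{\vec S^{2}}\geq v_{N}+\kappa_{N}|\av{\vec S}|^{2},\quad
v_{N}=\frac{3N^{2}}{4(2N-1)},\quad
\kappa_{N}=\frac{2(N-1)^{2}(N+2)}{N^{2}(2N-1)},
\label{main}
\end{equation}
and a state violating Eq.~(\ref{main}) is distillable across some bipartition. The state $\omega_{N}$ is separable across every bipartition and has $\av{\vec S}=0$, $\av{\vec S^{2}}=v_{N}$.}

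\medskip\noindent
(B) \emph{For $k\geq2$, discarding $k-2$ atoms from $\omega_{N+k-2}$ leaves a state of $N$ atoms that is separable across every partition into $k$ groups. It has $\av{\vec S}=0$ and
\begin{equation}
\av{\vec S^{2}}=\frac{3N(N+2k-4)}{4(2N+2k-5)},
\label{kparts}
\end{equation}
so it violates Eq.~(\ref{ssib}), and is entangled, whenever $k\leq\lceil N/2\rceil$.}

\medskip\noindent
(C) \emph{Every fully PPT state obeys, for all choices of axes,
\begin{align}
(\Delta S_{z})^{2}&\geq\frac{\av{S_{x}^{2}+S_{y}^{2}}-N/2}{N-1}-1,\label{pptc}\\
(\Delta S_{x})^{2}+(\Delta S_{y})^{2}&\geq\frac{\av{S_{z}^{2}}+N(N-2)/4}{N-1}-\frac12.\label{pptd}
\end{align}
Conversely, let a mean spin and a covariance matrix $\gamma$ obey Eqs.~(\ref{ssia}), (\ref{ssic}) and (\ref{ssid}) for all choices of axes. Then some state that is separable across every bipartition has the same mean spin and a covariance matrix within $5/4$ of $\gamma$ in operator norm.}

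\medskip\noindent
Here $\gamma_{kl}=\frac12\av{S_{k}S_{l}+S_{l}S_{k}}-\av{S_{k}}\av{S_{l}}$, and the constants in (C) are to be compared with the projection noise $N/4$. By (A), $v_{N}$ is the exact minimum of $\av{\vec S^{2}}$ over fully PPT states. Since $\kappa_{N}\geq1$ for $N\geq6$, it is then also the exact minimum of the left side of Eq.~(\ref{ssib}). We first derive the inequalities and afterwards construct the states.

We consider atoms with levels $\ket{g_{i}}$ and $\ket{e_{i}}$, and put $S_{i}^{+}=\ket{e_{i}}\bra{g_{i}}$, $S_{i}^{-}=\ket{g_{i}}\bra{e_{i}}$ and $S^{\pm}=\sum_{i}S_{i}^{\pm}$. The numbers of excited and unexcited atoms, and the corresponding operators, are written $a$ and $b=N-a$. Thus $S_{z}=(a-b)/2$ and $ab=N^{2}/4-S_{z}^{2}$. The exchange operator
\begin{equation}
K=\sum_{i\neq j}S_{i}^{+}S_{j}^{-}=S_{x}^{2}+S_{y}^{2}-\frac N2=S^{+}S^{-}-a=S^{-}S^{+}-b
\label{K}
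\end{equation}
commutes with $a$, and Eq.~(\ref{ssia}) reads $\av{K}\leq\av{ab}$.

The main idea is to let the bipartition depend on the atomic configuration. For a subset $A$ with complement $B$, let $\ket{A}$ be the product state in which exactly the atoms of $A$ are excited. For real $\alpha,\beta,c$ put
\begin{equation}
\ket{\psi_{A}}=(\alpha S^{-}+\beta S^{+}-c)\ket{A}.
\end{equation}
In this vector $S^{-}$ acts only within $A$ and $S^{+}$ only within $B$, so its Schmidt rank across $A|B$ is at most two. Transposing $A$ exchanges the $A$ labels of bra and ket. The term with one flip in $A$ and one in $B$ therefore becomes a matrix element of $\rho K$, and
\begin{align}
\bra{\psi_{A}}\rho^{T_{A}}\ket{\psi_{A}}={}&\alpha^{2}\bra{A}S^{+}\rho S^{-}\ket{A}+\beta^{2}\bra{A}S^{-}\rho S^{+}\ket{A}+2\alpha\beta\,\mathrm{Re}\bra{A}\rho K\ket{A}\nonumber\\
&-2c\,\mathrm{Re}\bra{A}\rho(\alpha S^{-}+\beta S^{+})\ket{A}+c^{2}\bra{A}\rho\ket{A}.
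\label{term}
\end{align}
Now fix real $p,q,c$, choose $\alpha=|A|+p-1$ and $\beta=|B|+q-1$, and sum over all $2^{N}$ subsets. By Eq.~(\ref{K}) and the rule $S^{\mp}g(a)=g(a\pm1)S^{\mp}$, the first line sums to the expectation of
\[
(a+p)^{2}(K+b)+(b+q)^{2}(K+a)+2(a+p-1)(b+q-1)K.
\]
With $L=N+p+q-1$, the coefficient of $K$ here is the constant $L^{2}+1$. The second line sums to $-2cL\av{S_{x}}+c^{2}$. We rotate about $z$ so that $\av{S_{y}}=0$ and take $c=L\av{S_{x}}$. Every fully PPT state then obeys, for all real $p$ and $q$,
\begin{equation}
(L^{2}+1)\av{K}+(N+2p+2q)\av{ab}+\av{p^{2}b+q^{2}a}\geq L^{2}\left(\av{S_{x}}^{2}+\av{S_{y}}^{2}\right).
\label{family}
\end{equation}
If Eq.~(\ref{family}) fails, one of the terms (\ref{term}) is negative. A negative expectation of $\rho^{T_{A}}$ in a vector of Schmidt rank two makes $\rho$ distillable across $A|B$ \cite{distill}.

To obtain Eq.~(\ref{main}) we put $p=\eta+\theta$ and $q=\eta-\theta$, with $\eta=1-N$ and $\theta=2\eta\av{S_{z}}/N$. Then $L=\eta$ and $\av{p^{2}b+q^{2}a}=N\eta^{2}-4\eta^{2}\av{S_{z}}^{2}/N$, so Eq.~(\ref{family}) becomes
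\begin{align}
&(\eta^{2}+1)\left(\av{S_{x}^{2}+S_{y}^{2}}-\frac N2\right)-(3N-4)\left(\frac{N^{2}}{4}-\av{S_{z}^{2}}\right)+N\eta^{2}\nonumber\\
&\qquad\geq\eta^{2}\left(\av{S_{x}}^{2}+\av{S_{y}}^{2}+\frac4N\av{S_{z}}^{2}\right).
\end{align}
Adding the three cyclic permutations of the axes gives
\[
N(2N-1)\av{\vec S^{2}}-\frac34N^{3}\geq(N-1)^{2}\left(2+\frac4N\right)|\av{\vec S}|^{2}.
\]
This is Eq.~(\ref{main}), and the first sentence of (A) is proved.

Next we take $p=q=1$ in Eq.~(\ref{family}). Write $W=(\Delta S_{x})^{2}+(\Delta S_{y})^{2}$, so that $W-N/2=\av{K}-\av{S_{x}}^{2}-\av{S_{y}}^{2}$. Using $\av{K}\leq\av{ab}$ we find
\[
(N+1)^{2}(W-N/2)\geq-(N+5)\av{ab}-N.
\]
Since $(N+5)(N-1)\leq(N+1)^{2}+2(N-1)$ and $0\leq\av{ab}\leq N^{2}/4$, it follows that
\[
W\geq\frac N2-\frac{\av{ab}}{N-1}-\frac{N^{2}/2+N}{(N+1)^{2}}.
\]
The last fraction is below $1/2$, which gives Eq.~(\ref{pptd}).

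For Eq.~(\ref{pptc}) we use the familiar device of applying an uncertainty relation to the transposed state \cite{simon}. A related criterion for split Dicke states, based on separate measurements of the two halves, is given in Ref.~\cite{split}. Averaging $\rho$ over permutations of the atoms preserves the collective moments and the fully PPT property, so we may assume that $\rho$ is permutation invariant. Let $X_{i},Y_{i},Z_{i}$ be the Pauli operators and $t=\av{X_{i}X_{j}+Y_{i}Y_{j}}$ for $i\neq j$. Then $\av{K}=N(N-1)t/4$, and we must show that $(\Delta S_{z})^{2}\geq Nt/4-1$. Only $t>0$ needs attention. Choose $A$ with $h=|A||B|=\lfloor N^{2}/4\rfloor$ and put
\begin{equation}
G=\sum_{i\in A,\,j\in B}g_{ij},\qquad g_{ij}=X_{i}Y_{j}+Y_{i}X_{j}.
\end{equation}
Let a prime denote expectations in $\rho^{T_{A}}$, which are obtained by changing the sign of $Y_{i}$ for $i\in A$. From $[2S_{z},g_{ij}]=-4i(X_{i}X_{j}-Y_{i}Y_{j})$ we get $\av{[2S_{z},G]}'=-4iht$.

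There are three kinds of terms in $G^{2}$. The squares are $g_{ij}^{2}=2+2Z_{i}Z_{j}\leq4$. Terms sharing one atom combine as $g_{ij}g_{il}+g_{il}g_{ij}=2(X_{j}X_{l}+Y_{j}Y_{l})$, and likewise for a shared atom of $B$. There are $h(N-2)$ such ordered products, and they contribute $h(N-2)t$. Terms on four distinct atoms have zero expectation, because the transposed factor $X_{i}Y_{j}-Y_{i}X_{j}$ is odd under the exchange of $i$ and $j$. Hence $\av{G^{2}}'\leq h[(N-2)t+4]$. For the operator $O=2(S_{z}-\av{S_{z}})-2iG/N$, the condition $\av{O^{\dagger}O}'\geq0$ now gives
\begin{equation}
(\Delta S_{z})^{2}\geq\frac{h}{N^{2}}\left[(N+2)t-4\right]\geq\frac{Nt}{4}-1,
\end{equation}
where we used $N^{2}-1\leq4h\leq N^{2}$ and $(N^{2}-1)(N+2)\geq N^{3}$. This proves Eq.~(\ref{pptc}).

We turn to the construction of the states. For integers $M\geq n\geq0$ of equal parity, define on $n$ atoms the positive operator
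\begin{equation}
F_{M,n}=\sum_{J}f_{M}(J)\,\Pi_{J},\qquad f_{M}(J)=\frac{1}{(M/2-J)!\,(M/2+J+1)!}.
\end{equation}
Thus $\omega_{N}$ is proportional to $F_{N,N}$. Couple a spin $J$ to one further atom. By rotational invariance, the partial traces of $\Pi_{J+1/2}$ and $\Pi_{J-1/2}$ over that atom are $(2J+2)/(2J+1)$ and $2J/(2J+1)$ times the identity. Direct substitution shows that
\[
(2J+2)f_{M}(J+\tfrac12)+2Jf_{M}(J-\tfrac12)=(2J+1)(M+1)f_{M+1}(J),
\]
where the second term is absent for $J=0$. The trace over one atom is therefore
\begin{equation}
\tr_{1}F_{M,n}=(M+1)F_{M+1,n-1}.
\label{trace}
\end{equation}

We also need a Haar integral. Divide $n$ atoms into $k\geq2$ groups of sizes $n_{1},\dots,n_{k}\geq0$, and consider $\ket{\phi}=\ket{1}^{\otimes n_{1}}\otimes\cdots\otimes\ket{k}^{\otimes n_{k}}$ in $(\mathbb{C}^{k})^{\otimes n}$. The Weingarten formula \cite{collins} states that
\[
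\int_{U(k)}dU\;U^{\otimes n}\ket{\phi}\bra{\phi}U^{\dagger\otimes n}=\Phi^{-1}\sum_{\pi}\bra{\phi}V_{\pi}^{-1}\ket{\phi}\,V_{\pi}.
\]
Here $V_{\pi}$ are the permutation operators, and $\Phi$ acts on the component with Young diagram $\Lambda$ as the number $\prod_{(i,j)\in\Lambda}(k+j-i)$. The operator $\Phi^{-1}$ has been used for Werner states in Ref.~\cite{huber}, and a similar use of $U(k)$ occurs in the theory of $SU(2)$ intertwiners \cite{freidel}. The sum on the right equals $n_{1}!\cdots n_{k}!\,Q$, where $Q$ projects onto the vectors that are symmetric within each group.

Apply to every factor the projector $R$ onto the span of $\ket{1}$ and $\ket{2}$, which we identify with $\ket{e}$ and $\ket{g}$. Only diagrams with rows $n/2+J$ and $n/2-J$ survive, and for these $\Phi^{-1}=(k-1)!\,(k-2)!\,f_{n+2k-4}(J)$. Hence
\begin{equation}
(k-1)!\,(k-2)!\,n_{1}!\cdots n_{k}!\;F_{n+2k-4,n}\,Q=\int dU\,(RU)^{\otimes n}\ket{\phi}\bra{\phi}(U^{\dagger}R)^{\otimes n}.
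\label{haar}
\end{equation}
The right side is a mixture of product vectors, so $F_{n+2k-4,n}Q$ is separable.

We can now show, for fixed $k$ and by induction on $n$, that $F_{n+2k-4,n}$ itself is separable across every partition into $k$ groups. Decompose the space of each group into irreducible spin multiplets. Our operator is a function of the total spin, so it is block diagonal, with one block for each choice of a multiplet in every group. It suffices to show that each block is separable. Let the chosen spins be $j_{1},\dots,j_{k}$, and write $2(j_{1}+\dots+j_{k})=n-2r$ with an integer $r\geq0$. Up to local isometries, the block is the restriction of $F_{n+2k-4,n-2r}$ to the symmetric subspaces of groups of $2j_{1},\dots,2j_{k}$ atoms. For $r=0$, which is the only case when $n\leq1$, it is separable by Eq.~(\ref{haar}). For $r\geq1$, Eq.~(\ref{trace}) shows that $F_{n+2k-4,n-2r}$ is a positive multiple of the trace of $F_{(n-r)+2k-4,\,n-r}$ over $r$ atoms. The latter operator is separable across every partition into $k$ groups by the induction hypothesis. Partial traces and projections within the groups preserve this property, and the induction is complete.

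The case $k=2$ shows that $\omega_{N}$ is separable across every bipartition. The state in (B) is proportional to $F_{N+2k-4,N}$ by Eq.~(\ref{trace}), so its separability follows as well.

To compute the moments, put $k=2$ and $\ket{\phi}=\ket{A}$ in Eq.~(\ref{haar}), and take the expectation in $\ket{A}$. For $U\in U(2)$ the number $|U_{11}|^{2}=|U_{22}|^{2}$ is uniformly distributed on $[0,1]$, so $a!\,b!\,\bra{A}F_{N,N}\ket{A}=1/(N+1)$. It follows that $\omega_{N}$ is normalized, and that the probability of $a$ excitations is
\begin{equation}
P_{a}=\binom{N}{a}^{2}\Big/\binom{2N}{N}.
\end{equation}
Let $K_{a}$ be the contribution to $\av{K}$ from the sector with $a$ excitations. Since $\omega_{N}$ commutes with $S^{\pm}$, the trace of $\omega_{N}S^{+}S^{-}$ over sector $a$ equals that of $\omega_{N}S^{-}S^{+}$ over sector $a-1$. By Eq.~(\ref{K}),
\[
K_{a}+aP_{a}=K_{a-1}+(b+1)P_{a-1},\qquad K_{0}=0.
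\]
Because $a^{2}P_{a}=(b+1)^{2}P_{a-1}$, the solution is
\begin{equation}
K_{a}=-\frac{ab}{N}P_{a}.
\label{Ka}
\end{equation}
The state is isotropic, so $\av{\vec S}=0$ and the three second moments have a common value $v$. Summing Eq.~(\ref{Ka}) gives $2v-N/2=-(N^{2}/4-v)/N$, that is, $3v=v_{N}$. This completes (A). Equivalently, the pair correlation in $\omega_{N}$ is $\av{Z_{i}Z_{j}}=-1/(2N-1)$. It does not change when other atoms are discarded, so the state in (B) has $\av{\vec S^{2}}=\frac{3N}{4}[1-(N-1)/(2N+2k-5)]$. This is Eq.~(\ref{kparts}), which is below $N/2$ exactly when $2k<N+2$, and (B) is proved.

It remains to prove the converse in (C). Put $\vec m=2\av{\vec S}/N$ and $\delta=1-|\vec m|^{2}$. As in Refs.~\cite{toth09,sud}, we pass to the average pair covariance, which we call $-D$:
\begin{equation}
\gamma=\frac N4\left[I-\vec m\vec m^{T}-(N-1)D\right],\qquad s=\delta+\tr D.
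\label{D}
\end{equation}
By substitution, Eqs.~(\ref{ssia}), (\ref{ssic}) and (\ref{ssid}) become
\[
s\geq0,\qquad ND_{zz}\leq s,\qquad N(D_{xx}+D_{yy})\leq s.
\]
Let $d_{1}\geq d_{2}\geq d_{3}$ be the eigenvalues of $D$, with unit eigenvectors $\vec n_{l}$. Put $\lambda=\max(d_{2},0)$ and $\lambda'=s/N-2\lambda$. The three conditions imply $\lambda'\geq0$ and $d_{1}\leq\lambda+\lambda'$. There are therefore numbers $r_{l}\geq0$ such that
\begin{equation}
D=\lambda I+\lambda'\vec n_{1}\vec n_{1}^{T}-\sum_{l}r_{l}\vec n_{l}\vec n_{l}^{T},\qquad
\delta=(2N-3)\lambda+(N-1)\lambda'+\sum_{l}r_{l},
\end{equation}
where the second equation follows from the trace of the first. If $\delta=0$, then $D=0$ and a coherent spin state has the given moments. Otherwise $\delta>0$, and $D$ is a convex combination of matrices of the three types
\begin{equation}
-\delta\,\vec n\vec n^{T},\qquad\frac{\delta}{N-1}\,\vec n\vec n^{T},\qquad\frac{\delta}{2N-3}\,I.
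\label{vertices}
\end{equation}
At fixed mean spin $\gamma$ is affine in the state, so it suffices to treat these types separately.

The first two are realized by the fully separable states of Ref.~\cite{toth09}. The line through $\vec m$ in the direction $\vec n$ meets the Bloch sphere in two pure states $\ket{\pm}$. Give them the weights $p_{\pm}$ for which their mean Bloch vector is $\vec m$. The variance along the line is then $\delta$. The mixture of $\ket{+}^{\otimes N}$ and $\ket{-}^{\otimes N}$ with these weights realizes the first type exactly. For the second type, put $l$ atoms in $\ket{+}$ and the others in $\ket{-}$, where $l$ is random with mean $Np_{+}$ and takes at most two adjacent values. The only error in $\gamma$ comes from the variance of $l$, and it is at most $1/4$.

The third type is new. Take the $z$ axis opposite to $\vec m$, and let $\omega_{N}(w)$ be the state proportional to $w^{a/2}\omega_{N}w^{a/2}$, with $0<w\leq1$. The filter is a product of single-atom operators, so this state is still separable across every bipartition. By continuity we can choose $w$ so that $\mu=\av{a}$ equals $N(1-|\vec m|)/2$. Put $\nu=N-\mu\geq\mu$ and $V=(\Delta S_{z})^{2}$, and note that $\mu\nu=N^{2}\delta/4$. Equation (\ref{Ka}) is unaffected by the filter, so $\av{K}=-(\mu\nu-V)/N$. The state is invariant under rotations about $z$, and its covariance matrix is diagonal with
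\begin{equation}
\gamma_{xx}=\gamma_{yy}=\frac N4-\frac{N\delta}{8}+\frac{V}{2N},\qquad\gamma_{zz}=V.
\label{actual}
\end{equation}
The values required by Eqs.~(\ref{D}) and (\ref{vertices}) are $N/4-N\delta/8-\epsilon_{0}$ and $N\delta/8-\epsilon_{0}$, where $\epsilon_{0}=N\delta/[8(2N-3)]\leq1/4$. The error is thus at most $5/4$, provided that $V\leq N/4$ and $|V-\mu\nu/(2N)|\leq1$.

To check these two bounds, recall that $\sum_{a}\binom Na^{2}u^{a}=(1-u)^{N}\mathcal P_{N}\big(\frac{1+u}{1-u}\big)$, where $\mathcal P_{N}$ is the Legendre polynomial. All zeros in $u$ are therefore real and negative, so $a$ is distributed as a sum of $N$ independent variables with values $0$ and $1$. This gives $V\leq\mu\nu/N\leq N/4$, and $|c_{3}|\leq V$ for the third central moment $c_{3}$. Moreover, the weights $\binom Na^{2}w^{a}$ satisfy $\av{a^{2}g(a)}=w\av{b^{2}g(a+1)}$ for every function $g$. The choices $g=1$ and $g=a-\mu$ yield
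\[
w=\frac{\mu^{2}+V}{\nu^{2}+V},\qquad\mu^{2}=V(2\mu+2w\nu-1)+(1-w)c_{3}.
\]
The first relation shows that $0\leq w\nu-\mu^{2}/\nu\leq V/\nu\leq1/2$. The second then takes the form $\mu^{2}=V(2\mu N/\nu+\epsilon)$ with $|\epsilon|\leq2$. Consequently
\begin{equation}
\left|V-\frac{\mu\nu}{2N}\right|=\frac{|\epsilon|V\nu}{2\mu N}\leq\frac{\nu^{2}}{N^{2}}\leq1,
\end{equation}
and the proof of (C) is complete.

Let us finally return to the comparison made in Ref.~\cite{banerjee}. Consider the two-atom states studied there, with populations $X_{1},X_{2},X_{3}$ of the symmetric levels having two, one and no excitations. For $|A|=1$ and $c=0$, Eq.~(\ref{term}) is nonnegative for all $\alpha,\beta$ exactly when $X_{2}^{2}\leq4X_{1}X_{3}$. (The factor $4$ is missing from the condition as printed there, which does not affect the one-photon example, where $X_{1}=0$.) Equation (\ref{family}) is thus an $N$-atom extension of that test. The parameter $\xi^{2}$ is controlled by it as well. The limit $p=q\to\infty$ gives $(\Delta S_{x})^{2}+(\Delta S_{y})^{2}\geq N/4$, and together with Eq.~(\ref{pptc}) this implies $\xi^{2}\geq1-3N/[2(\av{S_{x}}^{2}+\av{S_{y}}^{2})]$ for fully PPT states. At fixed polarization and large $N$, therefore, $\xi^{2}$ detects nothing that the partial transpose misses.

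The singlet inequality behaves in the opposite way. The state $\omega_{N}$ is diagonal in the Dicke basis of joint eigenvectors of $\vec S^{2}$ and $S_{z}$. For every $N\geq3$ its entanglement is revealed by squeezing, although no bipartite criterion can reveal it. For $N=3$ its weight on the symmetric subspace is $1/5$, and it is the extreme biseparable state found in Ref.~\cite{eggeling}. Mixing $\omega_{N}$ with white noise gives such states with every total variance from $v_{N}$ up to, but not including, $N/2$.

To summarize, the exact PPT threshold for the total spin of $N$ atoms is $3N^{2}/[4(2N-1)]$. Below it the atoms are distillable across some bipartition, while at it they may be separable across all bipartitions. By (A) and (B), the asymptotic value $3N/8$ is unchanged if separability is demanded across every partition into $o(N)$ groups. Up to constants independent of $N$, removing the singlet inequality from Eq.~(\ref{ssi}) turns the complete description of fully separable states into a complete description of fully PPT states. We have not determined the best constants in (C), the exact threshold for three or more groups, or the exact minimum of the total variance at nonzero mean spin for $N=3,4,5$.

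\end{document}
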